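\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
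\newcommand{\fu}{\mathfrak u}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Disc}{\operatorname{Disc}}
\title[Koecher--Maass series]{Koecher--Maass series of quaternionic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The Koecher--Maass series of a holomorphic modular form collects its Fourier coefficients into one Dirichlet series. We study the corresponding series for quaternionic modular forms on $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ and $\mathrm{Spin}(4,n)$. It is meromorphic on $\C$ for every form, cuspidal or not, of every level, and with any automorphic twist. For cusp forms of level one the untwisted series satisfies a functional equation, with gamma factors given by the $b$-function of Freudenthal's quartic.
\end{abstract}
\maketitle

\section{Setting and the main theorem}\label{sec:statement}

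\subsection{Quaternionic modular forms}
Let $J$ be a cubic norm structure over $\Q$ with positive definite trace form, and let $W=\Q\oplus J\oplus J\oplus\Q$. This space carries the symplectic and quartic forms
\begin{align*}
 \langle(a,b,c,d),(a',b',c',d')\rangle&=ad'-(b,c')+(c,b')-da',\\
 q(a,b,c,d)&=(ad-(b,c))^2+4aN_J(c)+4dN_J(b)-4(b^\#,c^\#).
\end{align*}
Put $\Delta=-q/4$. Our conventions are those of Pollack \cite{PollackQDS}, summarized in \cite[\S\S2--3]{PollackAC}. Let $G$ be the simply connected quaternionic group attached to $J$. Its Lie algebra is
\[
 \fg=\mathfrak{sl}_2\oplus\fh\oplus(\Q^2\otimes W),
\]
and the subgroup $H$ with Lie algebra $\fh$ preserves both forms on $W$. We write elements of $S=\SL_2\times H$ and their images in $G$ in the same way. In $\SL_2$ put
\[
 n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
 a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
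\]
We identify $W$ with the subspace of $\fg$ on which $a(y)$ acts by $y^{1/2}$. The group $Z=\{n(x)\}$ is the center of the Heisenberg group $N=Z\exp(W)$.

For $\tau$ in the tube domain $\{\tau\in J\otimes\C:\Im\tau>0\}$ put $r(\tau)=(1,-\tau,\tau^\#,-N_J(\tau))$, and write
\[
 r_0=r(i1_J)=x_0+ix_1,\qquad x_0=(1,0,-1_J,0),\quad x_1=(0,-1_J,0,1).
\]
A vector $x\in W_\R$ is \emph{positive semidefinite} if $\langle x,r(\tau)\rangle$ has no zero on the tube domain, and \emph{positive definite} if also $q(x)\ne0$. The positive definite vectors form a nonempty open cone $\Omega$.

Let $\Gamma\subset G_\Q$ be a congruence subgroup and put $\Gamma_H=\Gamma\cap H_\R$. Fix $m\ge1$ such that $\Gamma$ contains the image of $\Gamma(m)\subset\SL_2(\Z)$. The maximal compact subgroup $K$ of $G_\R$ has a distinguished quotient $\SO(3)$. For $\ell\ge1$ let $V_\ell$ be the representation of this quotient of dimension $2\ell+1$. A \emph{quaternionic modular form} of weight $\ell$ is an automorphic form $F:\Gamma\backslash G_\R\to V_\ell$ which satisfies $F(gk)=k^{-1}F(g)$ for $k\in K$ and is annihilated by the Schmid operator.

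We use the Schmid equation only through the following theorem of Pollack \cite{PollackQDS}; see \cite[\S3.2]{PollackAC}. For $0\ne w\in W$, the Fourier coefficient of $F$ against the character $z\exp(X)\mapsto e^{2\pi i\langle w,X\rangle}$ of $N_\R$ vanishes unless $w$ is positive semidefinite. In that case it equals $c_F(w)\cW_{2\pi w}$ with $c_F(w)\in\C$, where, in a fixed basis $(e_v)$ of $V_\ell$,
\begin{equation}\label{eq:Whittaker}
 \cW_x(a(y)h)=y^{\ell+1}\sum_{|v|\le\ell}
 \Bigl(\frac{|\lambda|}{\lambda}\Bigr)^vK_v(|\lambda|)\,e_v,
 \qquad \lambda=y^{1/2}\langle x,hr_0\rangle,
\end{equation}
for $h\in H_\R$, and $\cW_x(gk)=k^{-1}\cW_x(g)$. If $F$ is cuspidal, only vectors in $\Omega$ occur.

Let $F^0$ be the coefficient of $e_0$ in $F$, and put $\cK(x)=K_0(|\langle x,r_0\rangle|)$. With subscripts denoting constant terms, we have
\begin{equation}\label{eq:Fourier}
 \begin{split}
 F^0_Z(\exp(X)a(y)h)={}&F^0_N(a(y)h)\\
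 &+y^{\ell+1}\sum_{w\ne0}c_F(w)e^{2\pi i\langle w,X\rangle}
   \cK(2\pi y^{1/2}h^{-1}w).
 \end{split}
\end{equation}
The function $c_F$ is $\Gamma_H$-invariant and is supported on a lattice.

By Lemma~\ref{lem:cone}, every $w\in\Omega$ can be written as $w=\Delta(w)^{1/4}h_wx_0$ with $h_w\in H_\R$, and the stabilizer $H_0$ of $x_0$ in $H_\R$ is compact. In particular the stabilizer $\Gamma_w$ of $w$ in $\Gamma_H$ is finite. Let $\varphi$ be an automorphic form on $\Gamma_H\backslash H_\R$ with an infinitesimal character. Put $\varphi(w)=\int_{H_0}\varphi(h_wl)\,dl$, where $dl$ has mass one. The \emph{Koecher--Maass series} of $F$ twisted by $\varphi$ is
\begin{equation}\label{eq:D}
 D(s,F,\varphi)=\sum_{w\in\Gamma_H\backslash(W\cap\Omega)}
 \frac{c_F(w)\varphi(w)}{|\Gamma_w|\,\Delta(w)^s}.
\end{equation}
It converges absolutely for $\Re s$ large, by Lemma~\ref{lem:convergence}. We write $D(s,F)$ when $\varphi=1$.

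Our subject is the continuation of \eqref{eq:D}. To state the result, put
\[
 \zeta_m(u)=\prod_{\chi\bmod m}L(u,\chi),\qquad
 \zeta^*(u)=\pi^{-u/2}\Gamma(u/2)\zeta(u),
\]
and
\begin{equation}\label{eq:gamma}
 \gamma(s)=(2\pi)^{-4s}\prod_{i=1}^4\Gamma(s-\kappa+\alpha_i),
 \qquad \kappa=\tfrac14\dim W.
\end{equation}
Here the $-\alpha_i$ are the roots of the $b$-function of $q$, which are as follows \cite{Kimura}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 G_\R&\dim W&\alpha_1,\ \alpha_2,\ \alpha_3,\ \alpha_4\\\hline
 G_2&4&5/6,\ 1,\ 1,\ 7/6\\
 \mathrm{Spin}(4,n),\ n\ge3&2n&1,\ 3/2,\ (n-1)/2,\ n/2\\
 F_4&14&1,\ 2,\ 5/2,\ 7/2\\
 E_6&20&1,\ 5/2,\ 7/2,\ 5\\
 E_7&32&1,\ 7/2,\ 11/2,\ 8\\
 E_8&56&1,\ 11/2,\ 19/2,\ 14
\end{array}
\]

\begin{theorem}\label{thm:main}
Let $F$ be a quaternionic modular form of weight $\ell$, and let $m$ and $\varphi$ be as above.
\begin{enumerate}[(a)]
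\item The series $D(s,F,\varphi)$ continues meromorphically to $\C$. There is a nonzero polynomial $p$ such that
\[
 p(s)\,\zeta_m(4s-2\ell)\,D(s,F,\varphi)
\]
is entire.
\item If $F$ is cuspidal, one may take $p(s)=(2s-\ell-1)(4s-2\ell-1)$. Thus $D(s,F,\varphi)$ is holomorphic for $\Re s>\ell/2+1/4$, apart from at most a simple pole at $s=(\ell+1)/2$.
\item If $F$ is cuspidal and $m=1$, then
\[
 \Lambda(s,F)=\zeta^*(4s-2\ell)\,\gamma(s)\,D(s,F)
\]
is holomorphic apart from at most simple poles at $\ell/2$ and $(\ell+1)/2$, and
\begin{equation}\label{eq:FE}
 \Lambda(s,F)=\Lambda(\ell+\tfrac12-s,F).
\end{equation}
The residue at $(\ell+1)/2$ is a nonzero constant, independent of $F$, times the integral of $F^0$ over $(\SL_2(\Z)\times\Gamma_H)\backslash S_\R$.
\end{enumerate}
\end{theorem}

The theorem controls smooth sums of Fourier coefficients. For $\eta\in C_c^\infty(\R_{>0})$ write $\widetilde\eta(s)=\int_0^\infty\eta(t)t^s\,dt/t$.

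\begin{corollary}\label{cor:sums}
For every $\epsilon>0$ and $X\ge1$,
\[
 \sum_{w\in\Gamma_H\backslash(W\cap\Omega)}
 \frac{c_F(w)\varphi(w)}{|\Gamma_w|}\,\eta\Bigl(\frac{\Delta(w)}X\Bigr)
 =\sum_\rho\operatorname*{Res}_{s=\rho}D(s,F,\varphi)\widetilde\eta(s)X^s
 +O\bigl(X^{\frac\ell2+\frac14+\epsilon}\bigr),
\]
where $\rho$ runs over the finitely many poles with $\Re\rho>\ell/2+1/4$. If the $L$-functions of the characters modulo $m$ satisfy the Riemann hypothesis, both occurrences of $1/4$ may be replaced by $1/8$.
\end{corollary}

\begin{remark}
Take $J=\Q$, $\Gamma=G_2(\Z)$ and $\ell$ even. Then $W$ is the space of binary cubic forms, $\Delta=\Disc/108$, and the positive definite coefficients are indexed by totally real cubic rings $A$ \cite{GGS}. For a cusp form, part (c) says that
\[
 \zeta^*(4s-2\ell)\Bigl(\frac{108}{(2\pi)^4}\Bigr)^{s}
 \Gamma(s)^2\Gamma(s-\tfrac16)\Gamma(s+\tfrac16)
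 \sum_A\frac{c_F(A)}{|\operatorname{Aut}A|\,\Disc(A)^s}
\]
is invariant under $s\mapsto\ell+\frac12-s$. The four gamma factors are those in Shintani's functional equation \cite{Shintani}. In each even weight $\ell\ge6$ some cusp form has $c_F(\Z^3)\ne0$ \cite{PollackETF}, and its series is nonzero.
\end{remark}

\begin{remark}
Part (a) includes Eisenstein series and theta series. We prove a functional equation only for cusp forms; for these, higher level is treated in Remark~\ref{rem:level}. We do not determine which zeros of $\zeta_m(4s-2\ell)$ are poles of $D$. The untwisted series can vanish identically, as it does in odd weight on $G_2(\Z)$, which is one reason to allow twists.
\end{remark}

\subsection{Overview}
Maass \cite{Maass50} and Koecher \cite{Koecher} extended Hecke's Dirichlet series to Siegel modular forms, and Maass treated automorphic twists in every degree \cite{Maass71}. These series underlie Imai's converse theorem \cite{Imai} and the construction of the Saito--Kurokawa lift by Duke--Imamo\u{g}lu \cite{DI}. Quaternionic modular forms and their Fourier coefficients were developed by Gross--Wallach \cite{GW}, Wallach \cite{Wallach}, Gan--Gross--Savin \cite{GGS} and Pollack \cite{PollackQDS} as a counterpart of the holomorphic theory on groups with no Hermitian symmetric space.

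The closest earlier results concern the standard $L$-function of $G_2$. Starting from an integral of Gurevich--Segal \cite{GS}, Pollack \cite{PollackG2} and \c{C}i\c{c}ek--Davidoff--Dijols--Hammonds--Pollack--Roy \cite{CDDHPR} express that $L$-function as a Dirichlet series in the Fourier coefficients of a cuspidal eigenform, and the second paper proves a functional equation. Their series runs over the subrings of one cubic ring, and so over one rational orbit. The series \eqref{eq:D} runs over all rational orbits and needs no Hecke eigenform. As far as we know, its continuation was not previously established for general modular forms, or for general cusp forms, on any of these groups.

Hecke's argument does not apply, because \eqref{eq:Fourier} is an expansion of $F_Z$ and not of $F$. The Weyl element that inverts $a(y)$ does not normalize $Z$, so $F_Z(a(y)h)$ has no evident transformation law under $y\mapsto1/y$. We regard it instead as an average over a closed horocycle in $\SL_2$. Its Mellin transform is then a period of $F$ over $S$ against an Eisenstein series, and this accounts for the factor $\zeta_m(4s-2\ell)$. For a noncuspidal form the period generally diverges. We remove the growth in directions involving $\SL_2$ with a differential operator. In directions inside $H$ we use the positivity of the cone $\Omega$.

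Several of the techniques are borrowed. The analogous period on $\mathrm{GSp}_4$ is Novodvorsky's integral \cite{Nov}. The study of horocycle averages through Eisenstein series is due to Zagier \cite{Zagier} and Sarnak \cite{Sarnak}. Test functions supported in an open orbit are used by Shintani \cite{Shintani} and, with automorphic twists, by Hough \cite{Hough}. Regularization by an invariant differential operator appears in Maass \cite{Maass71} and Kudla--Rallis \cite{KR}. The subdivision of a chamber of a subgroup by the chambers of the ambient group is the basis of Zydor's truncation \cite{Zydor}. For $G_2$, a related archimedean integral over binary cubic forms is evaluated in \cite{CDDHPR}.

Section~\ref{sec:cone} describes the cone and the Siegel sets that we need. Section~\ref{sec:constant} constructs rapidly decreasing functions with prescribed horocycle averages, and Section~\ref{sec:horocycle} continues the Mellin transforms of such averages. The gamma factor is computed in Section~\ref{sec:arch}. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:proof}.

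\section*{Notation}
For a Lie algebra $\mathfrak a$, we write $\cU(\mathfrak a)$ for its complex enveloping algebra and $\cZ(\mathfrak a)$ for the center of $\cU(\mathfrak a)$. We put $\fs=\mathfrak{sl}_2\oplus\fh$. Right translation and right differentiation are denoted by $R$. We fix a Euclidean norm on $\fg_\R$. For $g\in G_\R$, let $\|g\|$ be the larger of the operator norms of $g$ and $g^{-1}$ in a fixed faithful representation. The letter $A$ denotes a positive exponent which may change from line to line. Implied constants may depend on $F$, $\varphi$ and $\Gamma$.

We use the following standard structure theory; see \cite{PollackQDS}. The group $K$ contains the image of $\SO(2)\subset\SL_2(\R)$. The group $H_\R$ is connected and permutes the lines $\C r(\tau)$ transitively. The stabilizer of $\C r_0$ is $K_H=K\cap H_\R$, and it acts on this line by a character $j$ which maps onto the unit circle. A central circle of $K_H$ gives a weight decomposition
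\begin{equation}\label{eq:Hodge}
 W_\C=W_3\oplus W_1\oplus W_{-1}\oplus W_{-3},\qquad W_3=\C r_0,
\end{equation}
with $\overline{W_i}=W_{-i}$ and $\langle W_i,W_{i'}\rangle=0$ unless $i+i'=0$. If $\fh_\R=\mathfrak k_H\oplus\mathfrak p_H$ is the Cartan decomposition, then $X\mapsto Xr_0$ is a real linear isomorphism from $\mathfrak p_H$ onto $W_1$. Over $\C$, the locus $q\ne0$ is one orbit of the group generated by $H$ and the scalars. From the definitions, $\Delta(x_0)=1$ and $\langle x_0,x_1\rangle=4$. Invariance under $K_H$ then gives
\begin{equation}\label{eq:plane}
 \Delta(t_0x_0+t_1x_1)=(t_0^2+t_1^2)^2.
\end{equation}

A nontrivial cocharacter $\xi$ of $S$, defined over $\Q$, determines a proper parabolic subgroup $Q_\xi$ of $G$. The Lie algebra $\fu_\xi$ of its unipotent radical $U_\xi$ is the sum of the positive weight spaces of $\xi$. We write $Y_\xi\in\fs$ for the derivative of $\xi$, and $f_\xi$ for the constant term of $f$ along $U_\xi$. We let $\varepsilon_\xi(g)$ be the operator norm of the restriction of $\Ad(g^{-1})$ to $\fu_\xi$. We call $\xi$ \emph{horizontal} if its $\SL_2$-component is trivial, and \emph{transversal} otherwise. If $\xi$ is horizontal, then $Q_\xi$ contains $\SL_2$, and we put $W_\xi^+=W\cap\fu_\xi$.

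\section{The positive cone and reduction theory}\label{sec:cone}

\subsection{The cone}
The properties of $\Omega$ that we need are essentially known. We give a proof which covers all the groups at once.

\begin{lemma}\label{lem:cone}
\begin{enumerate}[(i)]
\item We have $|\langle x,r_0\rangle|\gg\|x\|$ for $x\in\Omega$.
\item The cone $\Omega$ is a connected component of $\{x\in W_\R:q(x)\ne0\}$. It equals $\R_{>0}H_\R x_0$, and $H_0$ is compact.
\item If $\xi$ is horizontal, no vector of $\Omega$ is orthogonal to $W_\xi^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\ne0$ lie in the closure of $\Omega$. Then $\langle x,r(\tau)\rangle$ is a nonzero polynomial in $\tau$, and it is a limit of polynomials without zeros on the tube domain. By Hurwitz's theorem it has no zero there. Thus $\langle x,r_0\rangle\ne0$, and (i) follows by compactness and homogeneity.

The orbits of $\R_{>0}\times H_\R$ in the real locus $q\ne0$ are open and connected, so they are its components. Hence $\Omega$ is a union of components. For the same reason the orbit $H_\R x$ of a vector $x\in\Omega$ is a component of a level set of $q$, and so it is closed. By (i), the function $|\langle\,\cdot\,,r_0\rangle|$ attains a positive minimum on this orbit, say at $x'$. Differentiation gives
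\[
 \Re\bigl(\langle x',Xr_0\rangle\overline{\langle x',r_0\rangle}\bigr)=0
 \qquad(X\in\mathfrak p_H).
\]
Since $\mathfrak p_Hr_0=W_1$ is a complex subspace, $x'$ is orthogonal to $W_1$. Being real, it is also orthogonal to $W_{-1}$. Therefore $x'=\Re(\lambda r_0)$ for some $\lambda\in\C^\times$, and an element of $K_H$ carries it to $|\lambda|x_0$. So $\Omega$ is the orbit of $x_0$.

Suppose that $X=X'+X''$ annihilates $x_0$, with $X'\in\mathfrak k_H$ and $X''\in\mathfrak p_H$. Then $X'x_0\in W_3\oplus W_{-3}$, while $X''x_0=\Re(X''r_0)\in W_1\oplus W_{-1}$. It follows that $X''=0$. The identity component of $H_0$ is thus compact. A real algebraic group has finitely many components, and (ii) follows.

Suppose that $x\in\Omega$ is orthogonal to $W_\xi^+$. Then $x$ lies in the sum of the nonnegative weight spaces of $\xi$, so $x'=\lim_{t\to0^+}\xi(t)x$ exists. Since $q(x')=q(x)\ne0$, the vector $x'$ lies in the component $\Omega$. It is fixed by the noncompact group $\xi(\R_{>0})$, which contradicts (ii).
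\end{proof}

\subsection{Siegel sets}
Choose representatives $\sigma$ for $\Gamma(m)\backslash\SL_2(\Z)$ and put
\[
 \fF=\bigcup_\sigma\{\sigma\,n(x)a(y)k:\ |x|\le\tfrac12,\ y\ge\tfrac12,\ k\in\SO(2)\}.
\]
This set maps onto $\Gamma(m)\backslash\SL_2(\R)$.

\begin{lemma}\label{lem:Siegel}
There are a set $\fB\subset H_\R$, a compact set $\fC\subset H_\R$ with $H_\R=\Gamma_H\fB\fC$, a finite set $\Xi$ of cocharacters, and $\delta>0$, with the following properties.
\begin{enumerate}[(i)]
\item For every $b\in\fB$ there is a horizontal $\xi=\xi_b\in\Xi$ such that $b\in Q_\xi$ and $\varepsilon_\xi(b)\ll\|b\|^{-\delta}$.
\item For every $b\in\fB$ and $g\in\fF$ there is a transversal $\xi\in\Xi$ such that $\varepsilon_\xi(gb)\ll\|g\|^{-\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Step 1. Finitely many Siegel sets, attached to minimal rational parabolic subgroups of $H$, cover $\Gamma_H\backslash H_\R$ \cite[\S15]{Borel}. It is enough to treat one of them. Let $T_H$ be its maximal $\Q$-split torus. The Siegel set is contained in $\fB\fC$, where $\fC$ is compact and $\fB$ consists of the products $b=vt$. Here $v$ lies in a compact subset of the unipotent radical, and $t\in T_H(\R)^\circ$ lies in the closed positive chamber. Since $H$ is isotropic, we may enlarge $\fC$ and assume $t\ne1$.

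\medskip
Step 2. The diagonal torus of $\SL_2$ and $H$ generate a Levi subgroup of $G$. Hence that torus and $T_H$ generate a maximal $\Q$-split torus $T$ of $G$. Let $\beta$ be the root of $T$ on $Z$. For $y\ge1$ put $\lambda=\log(a(y)t)$. Perturb $\lambda$ slightly to a regular point of the open positive chamber of $S$. This defines a positive system for $(G,T)$ which contains $\beta$ and the positive roots of $H$, and for which $\lambda$ is dominant.

Let $\xi_1,\dots,\xi_d$ be cocharacters of $S$ which are fixed positive multiples of the fundamental coweights of this system. Then
\[
 \lambda=\sum_ic_iY_{\xi_i},\qquad
 \log y=\sum_ic_i\,\beta(Y_{\xi_i}),
\]
with $c_i\ge0$ and $\beta(Y_{\xi_i})\ge0$. The cocharacter $\xi_i$ is horizontal exactly when $\beta(Y_{\xi_i})=0$. Every root in $\fu_{\xi_i}$ takes a value at least $c_i$ on $\lambda$. The bounded element $n(x)v$ lies in every $Q_{\xi_i}$ and so normalizes $\fu_{\xi_i}$. Therefore
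\begin{equation}\label{eq:contraction}
 \varepsilon_{\xi_i}(n(x)a(y)b)\ll e^{-c_i}\qquad(|x|\le\tfrac12).
\end{equation}

\medskip
Step 3. For (i), take $x=0$ and $y=1$. Then every $\xi_i$ with $c_i>0$ is horizontal. The largest $c_i$ is $\gg\|\lambda\|$, and \eqref{eq:contraction} gives the bound.

For (ii), the formula for $\log y$ shows that some transversal $\xi_i$ has $c_i\gg\log y$. This settles the case $g=n(x)a(y)$ with $y\ge1$. A general $g\in\fF$ is obtained from such an element by multiplying on the right by a bounded element and on the left by some $\sigma$. The first operation changes only the constants. For the second, replace $\xi_i$ by $\sigma\xi_i\sigma^{-1}$. There are finitely many positive systems and finitely many $\sigma$, so finitely many cocharacters occur.
\end{proof}

\subsection{Convergence}
\begin{lemma}\label{lem:convergence}
Every $\Gamma_H$-orbit in $W\cap\Omega$ on which $c_F$ is nonzero contains a vector $w$ with
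\[
 \|h_w\|+\|w\|+|c_F(w)|\ll\Delta(w)^A.
\]
For any $B>0$, the sum of $|c_F(w)|\,\|h_w\|^B\Delta(w)^{-\Re s}$ over these representatives converges when $\Re s$ is large. In particular \eqref{eq:D} converges absolutely in a half-plane.
\end{lemma}

\begin{proof}
As $w$ lies in a fixed lattice, $\Delta(w)\gg1$. Choose $w$ in its orbit so that $h_w=bh'$ with $b\in\fB$ and $h'\in\fC$. Let $\xi=\xi_b$, and fix a rational basis of $W_\xi^+$. By Lemma~\ref{lem:cone}(iii), some basis vector $X$ has $\langle w,X\rangle\ne0$. This rational number has bounded denominator, so
\[
 1\ll|\langle w,X\rangle|
 =\Delta(w)^{1/4}|\langle h'x_0,b^{-1}X\rangle|
 \ll\Delta(w)^{1/4}\|b\|^{-\delta}.
\]
This bounds $\|h_w\|$ and $\|w\|$. With $y=\Delta(w)^{-1/2}$, the $w$-th term of \eqref{eq:Fourier} at $a(y)h_w$ has absolute value $|c_F(w)|y^{\ell+1}\cK(2\pi x_0)$. The moderate growth of $F$ now bounds $c_F(w)$. Finally, the bound for $\|w\|$ shows that there are $O(X^A)$ representatives with $\Delta(w)\le X$.
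\end{proof}

\section{Removing the constant terms}\label{sec:constant}

\subsection{Theta series as horocycle averages}
An automorphic form has uniform moderate growth, and each of its constant terms is finite under the split center of the Levi subgroup; see \cite[\S1]{BJ} and \cite[\S\S I.2--I.3]{MW}. Hence there are $A_0>0$ and nonzero polynomials $P_\xi$, indexed by the transversal $\xi\in\Xi$, such that $f=F^0$ satisfies
\begin{align}
 &\sup_g\|g\|^{-A_0}|R(X)f(g)|<\infty&&(X\in\cU(\fg)),\label{eq:growth}\\
 &P_\xi(d/dt)\,f_\xi(\exp(tY_\xi)g)=0&&(g\in G_\R).\label{eq:exponents}
\end{align}
If $F$ is cuspidal we take $P_\xi=1$. Let $\cA$ be the space of all smooth functions on $\Gamma\backslash G_\R$ satisfying \eqref{eq:growth} and \eqref{eq:exponents}, with the seminorms in \eqref{eq:growth}. It is stable under right translation and right differentiation.

For $\Psi\in C_c^\infty(\Omega)$, extended by zero to $W_\R$, put
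\begin{equation}\label{eq:Theta}
 \Theta_\Psi(y,h)=y^{\ell+1}\sum_{w\in W\cap\Omega}c_F(w)\Psi(y^{1/2}h^{-1}w).
\end{equation}

\begin{lemma}\label{lem:theta}
Let $\xi$ be horizontal. There is a continuous linear map $\Psi\mapsto f_{\Psi}^\xi$ from $C_c^\infty(\Omega)$ to $\cA$ such that
\[
 (f_\Psi^\xi)_Z(a(y)h)=\Theta_\Psi(y,h),
\]
and such that the constant term of $f_\Psi^\xi$ along $U_\xi$ vanishes on $Q_\xi(\R)$.
\end{lemma}

\begin{proof}
Step 1. The function $\cK$ is smooth and positive on $\Omega$. There is therefore a Schwartz function $\theta$ on $W_\R$ with
\[
 \int_{W_\R}\theta(X)e^{2\pi i\langle x,X\rangle}\,dX=\Psi(x)/\cK(2\pi x),
\]
where the right side is zero off $\Omega$. Put
\[
 f_\Psi(g)=\int_{W_\R}F^0(g\exp X)\theta(X)\,dX.
\]
Both $\|\exp X\|$ and the entries of $\Ad(\exp X)$ grow polynomially in $X$. Hence $f_\Psi$ satisfies \eqref{eq:growth}, with seminorms bounded by seminorms of $\Psi$. It also inherits \eqref{eq:exponents}.

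Insert \eqref{eq:Fourier}, which converges absolutely, and use $a(y)h\exp(X)=\exp(y^{1/2}hX)a(y)h$. The term indexed by $w$ is multiplied by the Fourier transform of $\theta$ at $y^{1/2}h^{-1}w$. The constant term and the terms with $w\notin\Omega$ disappear, and we obtain
\begin{equation}\label{eq:fPsi}
 (f_\Psi)_Z(\exp(X)a(y)h)
 =y^{\ell+1}\sum_wc_F(w)e^{2\pi i\langle w,X\rangle}\Psi(y^{1/2}h^{-1}w).
\end{equation}

\medskip
Step 2. Let $X_1,\dots,X_d$ be a basis of $W_\xi^+$, and put
\[
 \omega_\xi(x)=-4\pi^2\sum_i\langle x,X_i\rangle^2.
\]
By Lemma~\ref{lem:cone}(iii), $\omega_\xi$ has no zero on $\Omega$. Define
\[
 f_\Psi^\xi=\sum_iR(X_i)^2f_{\Psi/\omega_\xi}.
\]
In \eqref{eq:fPsi}, the operator $R(X_i)$ multiplies $\Psi(x)$ by $2\pi i\langle x,X_i\rangle$. This proves the first assertion. For the second, let $g\in Q_\xi(\R)$. Then $g\exp(tX_i)\in U_\xi(\R)g$, so $R(X_i)f_\xi(g)=0$ for every $f\in\cA$.
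\end{proof}

The function $f_\Psi^\xi$ depends on $\xi$, but its horocycle average at $a(y)h$ does not. We may therefore choose $\xi$ to suit the position of $h$.

\subsection{A central differential operator}
Normalize the Casimir element $C$ of $\mathfrak{sl}_2$ so that $R(C)f(a(y))=y^2\partial_y^2f(a(y))$ for left $Z_\R$-invariant functions $f$.

\begin{lemma}\label{lem:operator}
There is an element $z=\sum_iC^iz_i$ of $\cZ(\fs)$, with $z_i\in\cZ(\fh)$, such that the following hold for all $f\in\cA$.
\begin{enumerate}[(i)]
\item If $\xi\in\Xi$ is transversal, then $(R(z)f)_\xi$ vanishes on $S_\R$.
\item If $\xi$ is horizontal and $f_\xi$ vanishes on $S_\R\cap Q_\xi$, then so does $(R(z)f)_\xi$.
\item For every character $\chi$ of $\cZ(\fh)$, the polynomial $\sum_i\chi(z_i)\bigl(u(u-1)\bigr)^i$ in $u$ is nonzero.
\end{enumerate}
If $F$ is cuspidal, one may take $z=1$.
\end{lemma}

\begin{proof}
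Step 1. Let $\mathfrak l\oplus\fu$ be the parabolic subalgebra of $\fs$ defined by a cocharacter $\xi$, so that $\fu\subset\fu_\xi$. Every $z\in\cZ(\fs)$ is congruent modulo $\fu\,\cU(\fs)$ to an element $\mu(z)\in\cZ(\mathfrak l)$. Since $f_\xi$ and its right derivatives are left $U_\xi(\R)$-invariant,
\begin{equation}\label{eq:projection}
 R(z)f_\xi=R(\mu(z))f_\xi\qquad\text{on }S_\R\cap Q_\xi.
\end{equation}
The right side involves only derivatives along $S_\R\cap Q_\xi$. Thus (ii) holds for every $z$.

\medskip
Step 2. Let $\xi\in\Xi$ be transversal, and let $\mathfrak t\subset\fs_\C$ be a Cartan subalgebra containing $Y_\xi$. The Harish-Chandra isomorphisms, with the appropriate shifts, identify $\mu$ with the inclusion of the polynomials on $\mathfrak t^*$ invariant under the Weyl group of $\fs$ into those invariant under the Weyl group of $\mathfrak l$. The element $P_\xi(Y_\xi)\in\cZ(\mathfrak l)$ corresponds to a nonzero constant times a product of affine functions with linear part $Y_\xi$. Let $z_\xi\in\cZ(\fs)$ correspond to the product of all the Weyl translates of this polynomial. Then $\mu(z_\xi)=P_\xi(Y_\xi)z'$ for some $z'\in\cZ(\mathfrak l)$.

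By \eqref{eq:projection}, and \eqref{eq:exponents} applied to $R(z')f$, we have $R(z_\xi)f_\xi(1)=0$. The same holds for all right translates of $f$, and $R(z_\xi)$ commutes with translation by $S_\R$. Hence $R(z_\xi)f_\xi$ vanishes on $S_\R$. The product $z=\prod_\xi z_\xi$ satisfies (i).

\medskip
Step 3. Every Weyl translate of a transversal $Y_\xi$ has a nonzero $\mathfrak{sl}_2$-component. Each affine factor of the polynomial attached to $z$ therefore remains nonconstant when the infinitesimal character of $\fh$ is fixed. This proves (iii).
\end{proof}

Put $\widetilde z=\sum_i(y^2\partial_y^2)^iR(z_i)$, an operator on functions of $(y,h)$. By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:zTheta}
 (R(z)f_\Psi^\xi)_Z(a(y)h)=\widetilde z\,\Theta_\Psi(y,h)
\end{equation}
for every horizontal $\xi$.

\subsection{Rapid decay}
We need the usual approximation by constant terms \cite[\S I.2]{MW} in the following form.

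\begin{lemma}\label{lem:approximation}
For $\xi\in\Xi$, an integer $B\ge1$, and $f$ in a bounded subset of $\cA$,
\[
 |f(g)-f_\xi(g)|\ll_B\|g\|^{A_0}\varepsilon_\xi(g)^B\qquad(g\in G_\R).
\]
\end{lemma}

\begin{proof}
Choose normal rational subgroups $1=U_0\subset U_1\subset\dots\subset U_d=U_\xi$ with one-dimensional quotients, generated by rational vectors $X_1,\dots,X_d\in\fu_\xi$. Let $f_i$ be the constant term of $f$ along $U_i$. The function $t\mapsto f_{i-1}(\exp(tX_i)g)$ has a period independent of $g$, and its mean is $f_i(g)$. It differs from its mean by at most a constant times the supremum of its $B$-th derivative. That derivative is
\[
 \bigl(R(\Ad(g^{-1})X_i)^Bf\bigr)_{i-1}(\exp(tX_i)g),
\]
which is $O(\|g\|^{A_0}\varepsilon_\xi(g)^B)$ for bounded $t$. Sum over $i$.
\end{proof}

\begin{proposition}\label{prop:decay}
Let $b\in\fB$ and $\xi=\xi_b$. For $X\in\cU(\mathfrak{sl}_2)$ and $B\ge1$,
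\[
 |R(Xz)f_\Psi^\xi(gb)|\ll_{X,B}(\|g\|\,\|b\|)^{-B}\qquad(g\in\fF),
\]
uniformly in $b$ and in $\Psi$ ranging over a bounded subset of $C_c^\infty(\Omega)$. If $F$ is cuspidal, then also $|F^0(gbh')|\ll_B(\|g\|\,\|b\|)^{-B}$ for $h'\in\fC$.
\end{proposition}

\begin{proof}
Put $f=R(Xz)f_\Psi^\xi$. Let $\xi'$ be the transversal cocharacter attached to $(g,b)$ by Lemma~\ref{lem:Siegel}(ii). Lemma~\ref{lem:operator}(i) gives $f_{\xi'}(gb)=0$. Since $Q_\xi$ contains $b$ and $\SL_2$, Lemmas~\ref{lem:theta} and~\ref{lem:operator}(ii) give $f_\xi(gb)=0$. Hence, by Lemma~\ref{lem:approximation},
\[
 |f(gb)|\ll_{B'}(\|g\|\,\|b\|)^{A_0}
 \min\{\varepsilon_\xi(gb),\varepsilon_{\xi'}(gb)\}^{B'}
\]
for every $B'$. As $g$ and $b$ commute, Lemma~\ref{lem:Siegel} yields
\[
 \varepsilon_\xi(gb)\ll\|g\|^A\|b\|^{-\delta},\qquad
 \varepsilon_{\xi'}(gb)\ll\|g\|^{-\delta}.
\]
Use the first bound if $\|g\|^A\le\|b\|^{\delta/2}$, and the second otherwise. In both cases the minimum is bounded by a fixed negative power of $\|g\|\,\|b\|$. Taking $B'$ large proves the first claim. The same argument applies to $R(h')F^0$ when $F$ is cuspidal, because all its constant terms vanish.
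\end{proof}

\section{Mellin transforms of horocycle averages}\label{sec:horocycle}

Let $\mathscr S_m$ be the space of smooth functions $f$ on $\Gamma(m)\backslash\SL_2(\R)$ for which all the seminorms
\[
 \sup_{g\in\fF}\|g\|^B|R(X)f(g)|\qquad(B\ge0,\ X\in\cU(\mathfrak{sl}_2))
\]
are finite. For $f\in\mathscr S_m$ and $\Re u>1$ put
\[
 \cM f(u)=\int_0^\infty f_Z(a(y))\,y^{u-1}\,\frac{dy}y,
 \qquad L_m(u)=(u-1)(2u-1)\zeta_m(2u).
\]
The next result is of the type proved in \cite{Zagier,Sarnak}. We give the argument because our functions are not $\SO(2)$-finite and we need uniformity in $f$.

\begin{proposition}\label{prop:horocycle}
The function $L_m(u)\cM f(u)$ extends to an entire function. For every vertical strip there are an exponent $A$ and a continuous seminorm $\mathsf q$ on $\mathscr S_m$ such that
\[
 |L_m(u)\cM f(u)|\le(1+|u|)^A\,\mathsf q(f)
\]
in that strip.
\end{proposition}

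\begin{proof}
Step 1. Write a nonzero row vector as $v=|v|\,(0,1)k_\theta$, where $k_\theta$ is the rotation through $\theta$. For $\nu\in\Z$ put $\psi_{u,\nu}(v)=|v|^{-2u}e^{i\nu\theta}$ and
\[
 E_\nu(g,u)=\sum_{\substack{v\in\Z^2\text{ primitive}\\v\equiv(0,1)\bmod m}}\psi_{u,\nu}(vg).
\]
The vectors in the sum are the bottom rows of the elements of $\Gamma(m)$. For $g=n(x)a(y)k_\theta$ we have $\psi_{u,\nu}((0,1)g)=y^ue^{i\nu\theta}$, and we take $dg=dx\,dy\,d\theta/(2\pi y^2)$. Unfolding and Fourier inversion in $\theta$ give
\begin{equation}\label{eq:weights}
 \cM f(u)=\frac1m\sum_{\nu\in\Z}\int_{\Gamma(m)\backslash\SL_2(\R)}f(g)E_\nu(g,u)\,dg
 \qquad(\Re u>1).
\end{equation}

\medskip
Step 2. Let $E_\nu^{c}(g,u)$ be the sum of $\psi_{u,\nu}(vg)$ over all nonzero $v\equiv(0,c)\bmod m$. M\"obius inversion and orthogonality of characters give
\begin{equation}\label{eq:Moebius}
 E_\nu(g,u)=\frac1{|(\Z/m)^\times|}\sum_{\chi\bmod m}\frac1{L(2u,\chi)}
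 \sum_{c\bmod m}\chi(c)E_\nu^c(g,u).
\end{equation}

\medskip
Step 3. Fix $\eta_0\in C_c^\infty(\R_{>0})$ with $\int\eta_0(t)\,dt/t=1$, and put $\Phi(v)=\eta_0(|v|)\psi_{u,\nu}(v)$. Then
\[
 E_\nu^c(g,u)=\int_0^\infty t^{2u}\sum_{v\equiv(0,c)\bmod m}\Phi(tvg)\,\frac{dt}t.
\]
The function $\Phi$ is entire in $u$ and is supported in a fixed annulus. For $u$ in a vertical strip, its derivatives of order $B$ are $O((1+|u|+|\nu|)^B)$. Write $|g|$ for the operator norm of $g$ on $\R^2$. For $t\ge1$ the sum has $O(|g|^2)$ nonzero terms, and it is empty once $t$ exceeds a constant times $|g|$. For $t\le1$ and $B\ge3$, Poisson summation shows that the sum equals
\[
 (tm)^{-2}\int_{\R^2}\Phi(v)\,dv+O_B\bigl(t^{B-2}|g|^B(1+|u|+|\nu|)^B\bigr).
\]
The first term contributes $m^{-2}(2u-2)^{-1}\int\Phi$. Taking $B$ large, we see that $(u-1)E_\nu^c(g,u)$ is entire and is polynomially bounded in $u$, $\nu$ and $|g|$ on each strip.

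\medskip
Step 4. Each quotient $(2u-1)\zeta_m(2u)/L(2u,\chi)$ is entire and has polynomial growth on vertical strips. By \eqref{eq:Moebius}, the function $L_m(u)E_\nu(g,u)$ is entire, and on a strip it is $O\bigl((\|g\|(1+|u|+|\nu|))^A\bigr)$. Since $E_\nu(gk_\theta,u)=e^{i\nu\theta}E_\nu(g,u)$, integration by parts in $\theta$ saves any fixed power of $1+|\nu|$ in \eqref{eq:weights}, at the cost of a seminorm of $f$. After multiplication by $L_m(u)$, that series therefore converges locally uniformly and obeys the stated bound.
\end{proof}

\section{The archimedean integral}\label{sec:arch}

\subsection{The gamma factor}
The computation rests on the fact that $\cK$ is an eigenfunction of the constant coefficient operator dual to $\Delta$.

\begin{proposition}\label{prop:gamma}
There is a constant $C_0>0$ such that, for $\Re s>\kappa$,
\[
 \int_0^\infty\!\int_{H_\R}\cK(2\pi t^{1/4}h^{-1}x_0)\,t^s\,dh\,\frac{dt}t=C_0\gamma(s).
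\]
\end{proposition}

\begin{proof}
Step 1. By Lemma~\ref{lem:cone}(ii), the image of $dh\,dt/t$ under $(t,h)\mapsto t^{1/4}h^{-1}x_0$ is an invariant measure on $\Omega$. It is thus a positive multiple of $\Delta(x)^{-\kappa}dx$. After rescaling by $2\pi$, it suffices to show that
\[
 I(s)=\int_\Omega\cK(x)\Delta(x)^s\,dx
\]
is a constant multiple of $\prod_i\Gamma(s+\alpha_i)$. By Lemma~\ref{lem:cone}(i), the integral converges and is holomorphic for $\Re s>0$.

\medskip
Step 2. Define the operator $\Delta(\partial)$ in the variable $x$ by $\Delta(\partial)e^{\langle x,v\rangle}=\Delta(v)e^{\langle x,v\rangle}$. The defining property of the $b$-function is
\begin{equation}\label{eq:bfunction}
 \Delta(\partial)\Delta^{s+1}=b_0\prod_{i=1}^4(s+\alpha_i)\,\Delta^s.
\end{equation}
Comparing the coefficients of $s^4$ at $x_0$ gives $b_0=\Delta(v)$, where $\langle\,\cdot\,,v\rangle$ is the differential of $\Delta$ at $x_0$. This differential vanishes on $\fh_\R x_0$. That space is spanned by $x_1$ and the real vectors of $W_1\oplus W_{-1}$, so it is the hyperplane orthogonal to $x_1$. Euler's identity gives $\langle x_0,v\rangle=4$. Hence $v=x_1$, and $b_0=1$ by \eqref{eq:plane}.

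\medskip
Step 3. Put $t_i=\langle x,x_i\rangle$ for $i=0,1$. By \eqref{eq:plane}, $\Delta(\partial)$ acts on functions of $(t_0,t_1)$ as the square of the Laplacian. Bessel's equation says that $K_0\bigl((t_0^2+t_1^2)^{1/2}\bigr)$ is equal to its Laplacian away from the origin. Therefore $\Delta(\partial)\cK=\cK$ on $\Omega$.

Let $s$ be real and large. Since $\Delta$ vanishes on the boundary of $\Omega$, the extension of $\Delta^{s+1}|_\Omega$ by zero is of class $C^4$, and it vanishes to high order at the origin. By Lemma~\ref{lem:cone}(i), $\cK$ is smooth near $\overline\Omega\setminus\{0\}$. On this set its derivatives grow at most polynomially at the origin and decay exponentially at infinity. We may thus integrate by parts, and \eqref{eq:bfunction} gives
\[
 I(s+1)=\int_\Omega(\Delta(\partial)\cK)\,\Delta^{s+1}\,dx=\prod_{i=1}^4(s+\alpha_i)\,I(s).
\]

\medskip
Step 4. We conclude as in the Bohr--Mollerup theorem. For large real $s$, the function
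\[
 \phi(s)=\log I(s)-\sum_i\log\Gamma(s+\alpha_i)
\]
has period one. Since $\cK>0$, H\"older's inequality shows that $\log I$ is convex. Since $(\log\Gamma)''(s)\to0$ as $s\to\infty$, periodicity forces $\phi''\ge0$. A periodic convex function is constant. The identity theorem completes the proof.
\end{proof}

\subsection{Invariance under rotations}
\begin{lemma}\label{lem:spherical}
The function $F^0$ is right invariant under $\SO(2)\subset\SL_2(\R)$.
\end{lemma}

\begin{proof}
As $x$ runs over $K_Hx_0$, the number $\langle x,r_0\rangle$ runs over a circle centered at zero. By \eqref{eq:Whittaker} and the positivity of the Bessel functions, the vectors $\cW_x(1)$ span $V_\ell$. Comparing $\cW_x(k)=k^{-1}\cW_x(1)$ with \eqref{eq:Whittaker}, we find that $ke_v=j(k)^ve_v$ for $k\in K_H$. Since $V_\ell$ is a faithful representation of $\SO(3)$, the image of $K_H$ in $\SO(3)$ is a maximal torus. The group $\SO(2)$ commutes with $K_H$, so its image lies in this torus. It therefore acts diagonally in the basis $(e_v)$ and fixes $e_0$.
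\end{proof}

\section{Unfolding and the proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $u=2s-\ell$, so that $y^{\ell+1}y^{u-1}=y^{2s}$.

By a theorem of Harish-Chandra \cite[\S1]{BJ}, there is $\alpha\in C_c^\infty(H_\R)$ such that $\int\varphi(h'h)\alpha(h)\,dh=\varphi(h')$ for all $h'$. Given $\eta\in C_c^\infty(\R_{>0})$, define $\Psi\in C_c^\infty(\Omega)$ by
\begin{equation}\label{eq:Psi}
 \Psi(t^{1/4}h^{-1}x_0)=\eta(t)\int_{H_0}\alpha(lh)\,dl.
\end{equation}
This is well defined by Lemma~\ref{lem:cone}(ii).

\begin{lemma}\label{lem:unfold}
There is a nonzero polynomial $p_0$, independent of $\eta$ and equal to $1$ if $F$ is cuspidal, such that for $\Re s$ large
\[
 \int_{\Gamma_H\backslash H_\R}\int_0^\infty
 \widetilde z\,\Theta_\Psi(y,h)\,y^{u-1}\varphi(h)\,\frac{dy}y\,dh
 =\tfrac12\,p_0(u)\,\widetilde\eta(s)\,D(s,F,\varphi).
\]
\end{lemma}

\begin{proof}
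Differentiating \eqref{eq:Theta} shows that $\widetilde z\,\Theta_\Psi=\Theta_{\Psi_1}$ for some $\Psi_1\in C_c^\infty(\Omega)$. Unfold the sum over each $\Gamma_H$-orbit. In the term indexed by $w$, replace $h$ by $h_wh$ and put $t=y^2\Delta(w)$. Then $y^{1/2}h^{-1}w$ becomes $t^{1/4}h^{-1}x_0$, and the integrand is supported in a fixed compact set of pairs $(t,h)$. The integral of its absolute value is $O(|c_F(w)|\,\|h_w\|^A\Delta(w)^{-\Re s})$. Lemma~\ref{lem:convergence} therefore justifies the unfolding.

In each term we may move $\widetilde z$ onto $y^{u-1}\varphi(h)$ by integration by parts. The operator $y^2\partial_y^2$ contributes $u(u-1)$. The transpose of $R(z_i)$ multiplies $\varphi$ by $\chi(z_i)$, for a character $\chi$ of $\cZ(\fh)$. The resulting factor is
\[
 p_0(u)=\sum_i\chi(z_i)\bigl(u(u-1)\bigr)^i,
\]
which is a nonzero polynomial by Lemma~\ref{lem:operator}(iii). After the substitution above, what remains of the term is
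\[
 \frac{c_F(w)}{2|\Gamma_w|\,\Delta(w)^s}\,\widetilde\eta(s)
 \int_{H_0}\int_{H_\R}\alpha(lh)\varphi(h_wh)\,dh\,dl.
\]
The inner integral is $\varphi(h_wl^{-1})$, so the double integral is $\varphi(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step 1. Let $\Psi$ be as in \eqref{eq:Psi}. For $\Re u>1$ and $h\in H_\R$ put
\[
 \mathcal I(u,h)=L_m(u)\int_0^\infty\widetilde z\,\Theta_\Psi(y,h)\,y^{u-1}\,\frac{dy}y.
\]
This is left $\Gamma_H$-invariant, so we may suppose that $h=bh'$ with $b\in\fB$ and $h'\in\fC$. Put $\Psi'(x)=\Psi(h'^{-1}x)$. These functions range over a bounded subset of $C_c^\infty(\Omega)$, and $\widetilde z\,\Theta_\Psi(y,h)=\widetilde z\,\Theta_{\Psi'}(y,b)$. By \eqref{eq:zTheta},
\[
 \mathcal I(u,h)=L_m(u)\cM f(u),\qquad f(g)=R(z)f_{\Psi'}^{\xi_b}(gb).
\]
Proposition~\ref{prop:decay} shows that $f\in\mathscr S_m$, and that each seminorm of $f$ is $O_B(\|b\|^{-B})$ for every $B$. By Proposition~\ref{prop:horocycle}, $\mathcal I(u,h)$ is entire in $u$, and on each vertical strip
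\begin{equation}\label{eq:Ibound}
 |\mathcal I(u,h)|\ll_{B,\eta}(1+|u|)^A\|b\|^{-B}.
\end{equation}
The exponent $A$ does not depend on $\eta$ or $B$.

\medskip
Step 2. For $\Re u>1$ the function $\mathcal I(u,h)$ is continuous in $h$. Its Taylor expansion about $u=2$ shows that it is measurable in $h$ for all $u$. The form $\varphi$ has moderate growth and $\Gamma_H\backslash H_\R$ has finite volume. By \eqref{eq:Ibound}, the left side of
\begin{equation}\label{eq:final}
 \int_{\Gamma_H\backslash H_\R}\mathcal I(u,h)\varphi(h)\,dh
 =\tfrac12\,p_0(u)L_m(u)\,\widetilde\eta(s)\,D(s,F,\varphi)
\end{equation}
is entire and is $O((1+|u|)^A)$ on vertical strips. The identity holds for $\Re s$ large by Lemma~\ref{lem:unfold}, so it continues $D$ meromorphically. At any given $s$ we can choose $\eta$ with $\widetilde\eta(s)\ne0$. Hence $p_0(u)L_m(u)D(s,F,\varphi)$ is entire. This proves (a). It also proves (b), because $p_0=1$ for a cusp form and $\zeta_m(2u)\ne0$ for $\Re u>1/2$.

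\medskip
Step 3. Suppose now that $F$ is cuspidal and $m=1$. Put
\[
 f(g)=\int_{\Gamma_H\backslash H_\R}F^0(gh)\,dh\qquad(g\in\SL_2(\R)).
\]
By Proposition~\ref{prop:decay} and Lemma~\ref{lem:spherical}, $f$ is a rapidly decreasing function on the modular surface $\mathcal X=\SL_2(\Z)\backslash\SL_2(\R)/\SO(2)$. Let $E(\,\cdot\,,u)$ be the usual Eisenstein series on $\mathcal X$, and let $d\mu$ be the hyperbolic measure. Unfolding $E$, and then the expansion \eqref{eq:Fourier}, gives
\begin{align}
 \int_{\mathcal X}f\,E(\,\cdot\,,u)\,d\mu
 &=\int_0^\infty f_Z(a(y))\,y^{u-1}\,\frac{dy}y\notag\\
 &=\sum_{w\in\Gamma_H\backslash(W\cap\Omega)}\frac{c_F(w)}{|\Gamma_w|}
   \int_0^\infty\!\int_{H_\R}\cK(2\pi y^{1/2}h^{-1}w)\,y^{2s}\,dh\,\frac{dy}y\notag\\
 &=\tfrac12\,C_0\,\gamma(s)\,D(s,F)\label{eq:period}
\end{align}
for $\Re s$ large. The last equality is Proposition~\ref{prop:gamma}, after the substitution used in Lemma~\ref{lem:unfold}. Since $\cK>0$, the same calculation and Lemma~\ref{lem:convergence} justify the interchange of sum and integral.

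The function $\zeta^*(2u)E(\,\cdot\,,u)$ has moderate growth and is invariant under $u\mapsto1-u$. Its only poles are simple poles at $u=0$ and $u=1$, with nonzero constant residues. The map $u\mapsto1-u$ corresponds to $s\mapsto\ell+\frac12-s$. Multiplying \eqref{eq:period} by $\zeta^*(2u)$ proves (c).
\end{proof}

\begin{remark}\label{rem:level}
Step 3 also applies to cusp forms when $m>1$. Let $\sigma\in\SL_2(\Z)$ run over representatives for the cusps of $\Gamma(m)$, and put $F_\sigma(g)=F(\sigma g)$. Every cusp has width $m$. Pairing $f$ with the Eisenstein series at the cusp $\sigma\infty$ therefore gives $\frac12C_0m^{1-u}\gamma(s)D(s,F_\sigma)$. The vector of these functions satisfies the functional equation given by the scattering matrix of $\Gamma(m)$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
Replacing $\eta$ by $(t\,d/dt)^B\eta$ multiplies $\widetilde\eta(s)$ by $(-s)^B$ and leaves the exponent $A$ in \eqref{eq:Ibound} unchanged. The right side of \eqref{eq:final} thus decreases faster than every power of $|s|$ on vertical strips. The function $1/\zeta_m(2u)$ is bounded for $\Re u\ge1/2+\epsilon$. Under the Riemann hypothesis for its factors, it has polynomial growth for $\Re u\ge1/4+\epsilon$. By Mellin inversion, the sum in the corollary equals
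\[
 \frac1{2\pi i}\int_{\Re s=c}D(s,F,\varphi)\widetilde\eta(s)X^s\,ds
\]
for large $c$. We may assume that $\epsilon$ is so small that no pole has real part in $(\ell/2+1/4,\ \ell/2+1/4+\epsilon]$. Moving the contour to $\Re s=\ell/2+1/4+\epsilon$ gives the first assertion. The second follows in the same way with $1/8$ in place of $1/4$.
\end{proof}

\end{document}
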